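\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[unicode]{hyperref}

\newtheorem*{resumo}{Abstract}
\newtheorem*{thmMB}{Theorem (McQuillan, Brunella)}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Pic}{Pic}

\title{Abundance for foliations on algebraic surfaces in positive characteristic}
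\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{resumo}\normalfont
We solve the abundance problem for foliations on smooth projective surfaces over an algebraically closed field of characteristic $p>0$. If the foliation is not $p$-closed, its Kodaira dimension equals its numerical dimension, for every $p$ and with no condition on its singularities. A cone theorem holds as well. For $p$-closed foliations abundance fails over every such field.
\end{resumo}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The birational classification of foliations on complex surfaces, due to Brunella, McQuillan and Mendes, is organized by two invariants of the canonical divisor $K_\F$: its Kodaira dimension $\kappa$ and its numerical dimension $\nu$. One says that $K_\F$ is \textbf{abundant} when the two agree. The deepest part of the classification describes the foliations for which they do not (see \cite{McQ,Bru03,Bru}).

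\begin{thmMB}
Let $\F$ be a foliation with reduced singularities on a smooth complex projective surface. Then $K_\F$ is abundant unless $\F$ is birational to a Hilbert modular foliation, in which case $\nu(K_\F)=1$ and $\kappa(K_\F)=-\infty$.
\end{thmMB}

The proof uses the Poincar\'e metric of the leaves, which has no counterpart in characteristic $p>0$. There the known results are of two kinds. Foliations have been studied on particular surfaces, such as del Pezzo and minimal rational surfaces \cite{FMST} and abelian surfaces \cite{AG}. On general surfaces, Bernasconi \cite{Ber} showed that the cone theorem, the base point free theorem and the existence of Mori fiber spaces all fail, even for canonical singularities.

Bernasconi's examples are \textbf{$p$-closed}: their tangent sheaves are stable under $p$-th powers. This is a closed condition in families, and his examples say nothing about the other foliations. A foliation that is not $p$-closed carries an effective divisor $\Delta_\F$, its \textbf{$p$-divisor}, which contains all the invariant curves \cite{Per,Men,MP}.

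\begin{pro}
Let $\F$ be a foliation on a smooth projective surface in characteristic $p>0$. Is $K_\F$ abundant? Does it satisfy a cone theorem?
\end{pro}

We answer both questions affirmatively when $\F$ is not $p$-closed. In contrast with the complex case, there is no exceptional class. By a \textbf{boundary} for $\F$ we mean a $\Q$-divisor with coefficients in $[0,1]$ and with no $\F$-invariant component. It may be zero.

\begin{theorem}\label{abundance}
Let $X$ be a smooth projective surface over an algebraically closed field of characteristic $p>0$. Let $\F$ be a foliation on $X$ that is not $p$-closed, let $B$ be a boundary for $\F$, and put $D=K_\F+B$. Then $\kappa(D)=\nu(D)$. More precisely:
\begin{enumerate}[(i)]
\item If $D$ is not pseudo-effective, then $X$ is rational.
\item If $\nu(D)=0$, then the positive part of $D$ is $\Q$-linearly trivial.
\item If $\nu(D)=1$, then the positive part of $D$ is $\Q$-linearly equivalent to the pull-back of an ample $\Q$-divisor by a fibration $f\colon X\to C$. The general fiber of $f$ is smooth of genus $0$ or $1$ and everywhere transverse to $\F$. In other words, $\F$ is a Riccati or a turbulent foliation.
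\end{enumerate}
\end{theorem}

\begin{theorem}\label{cone}
Under the hypotheses of Theorem \ref{abundance}, there are finitely many $\F$-invariant curves $C_1,\dots,C_r$, each with $C_i^2<0$ and $D\cdot C_i<0$, such that
$$\NE(X)=\NE(X)_{D\geq0}+\mathbb{R}_{\geq0}[C_1]+\dots+\mathbb{R}_{\geq0}[C_r].$$
\end{theorem}

The hypothesis on $\F$ cannot be dropped. In fact every divisor becomes, on a suitable cover, the canonical divisor of a $p$-closed foliation.

\begin{theorem}\label{closed}
Let $L$ be a divisor on a smooth projective surface $S$ over an algebraically closed field $k$ of characteristic $p>0$. There are a normal projective surface $Y$, a generically finite surjection $\pi\colon Y\to S$ and a $p$-closed foliation $\G$ on $Y$, with canonical singularities, such that $K_\G\sim\pi^*L$. In particular, over every such $k$ there is a $p$-closed foliation $\F$ on a smooth projective surface with $\nu(K_\F)=1$ and $\kappa(K_\F)=0$.
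\end{theorem}

Our starting point is to read the known formula for the class of the $p$-divisor as
$$(p+1)K_\F\sim K_X+\Delta_\F .$$
Slope inequalities that force a foliation to be $p$-closed go back to Miyaoka \cite{Miy} and Ekedahl \cite{Eke}. We apply the formula instead to the positive part $P$ of $D$, and obtain $K_X\cdot P\leq0$ whenever $P^2=0$. This reduces the problem to surfaces whose canonical class is proportional to $P$. Some of those surfaces carry non-abundant nef divisors, and we rule them out by restricting the foliation to a curve of arithmetic genus one.

\subsection{Organization of the paper}
Section \ref{notation} lists the notation. Section \ref{basics} recalls the $p$-divisor and the tangency formula, proves a lemma on curves of genus one, and gives two applications: non-vanishing and Theorem \ref{cone}. Section \ref{dimone} treats numerical dimension one. In Section \ref{surfaces} we complete the proof of Theorem \ref{abundance}, extend it to log canonical pairs and give examples. Theorem \ref{closed} is proved in Section \ref{pclosed}. Section \ref{threefolds} contains a partial extension to threefolds.

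\section{Notation}\label{notation}

\begin{itemize}
\item $k=$ an algebraically closed field of characteristic $p>0$.
\item $X=$ a smooth projective surface over $k$, except in Section \ref{threefolds}.
\item $\equiv$, $\sim$, $\sim_\Q$ $=$ numerical, linear and $\Q$-linear equivalence.
\item Fibration $=$ a morphism $f\colon X\to C$ onto a smooth curve with $f_*\OO_X=\OO_C$. Its general fiber is integral \cite[Chapter 7]{Bad}.
\item $D=P+Z$ is the Zariski decomposition of a pseudo-effective $\Q$-divisor $D$. The positive part $P$ is nef, $Z$ is effective with negative definite support, and $P\cdot Z=0$. For sufficiently divisible $m$ we have $H^0(mD)=H^0(mP)$ \cite[Chapter 14]{Bad}.
\item $\nu(D)=-\infty$ if $D$ is not pseudo-effective. Otherwise $\nu(D)=0$ if $P\equiv0$, $\nu(D)=1$ if $P\not\equiv0$ and $P^2=0$, and $\nu(D)=2$ if $P^2>0$. We always have $\kappa(D)\leq\nu(D)$, with equality when $\nu(D)$ is $-\infty$ or $2$.
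\item Hodge index theorem $=$ the following statement. If $P\not\equiv0$ is nef, $P^2=0$ and $G\cdot P=0$, then $G^2\leq0$, with equality only if $G$ is numerically proportional to $P$.
\end{itemize}

\section{Foliations on surfaces and their canonical divisor}\label{basics}

A \textbf{foliation} $\F$ on $X$ is a saturated subsheaf $T_\F\subset T_X$ of rank one. It is invertible, and we write $T_\F\cong\OO_X(-K_\F)$. Local generators $v$ of $T_\F$ have isolated zeros and together form a section of $T_X\otimes\OO_X(K_\F)$. An irreducible curve with local equation $h$ is \textbf{invariant} if $h$ divides $v(h)$. The foliation is \textbf{$p$-closed} if $v\wedge v^p=0$. Both conditions can be checked on a dense open set.

\subsection{The \texorpdfstring{$p$}{p}-divisor}

The next lemma is contained in \cite[Section 3.1]{Men}; see also \cite{Per,MP}. We include its short proof.

\begin{lemma}\label{pdiv}
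Suppose that $\F$ is not $p$-closed. There is an effective divisor $\Delta_\F$ such that
\begin{equation}\label{main}
(p+1)K_\F\sim K_X+\Delta_\F .
\end{equation}
Every invariant curve is a component of $\Delta_\F$. In particular there are only finitely many invariant curves.
\end{lemma}

\begin{proof}
For a function $g$, the vector field $(gv)^p-g^pv^p$ is a multiple of $v$. Hence $gv\wedge(gv)^p=g^{p+1}\,v\wedge v^p$. The bivectors $v\wedge v^p$ therefore form a nonzero section of $\OO_X((p+1)K_\F-K_X)$, and we let $\Delta_\F$ be its divisor of zeros. If $v$ preserves the ideal of a curve, then so does $v^p$. Both are then tangent to the curve at its smooth points, so $v\wedge v^p$ vanishes along it.
\end{proof}

\subsection{Restriction to curves}

We use the tangency formula in the following form (see \cite[Chapter 2]{Bru} and \cite[Section 2]{FMST}).

\begin{lemma}\label{tang}
Let $C$ be an irreducible curve that is not invariant. Then $K_\F\cdot C+C^2\geq0$. If equality holds, then $C$ is smooth and everywhere transverse to $\F$.
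\end{lemma}

\begin{proof}
Let $h$ be a local equation of $C$. The functions $v(h)|_C$ form a nonzero section of $\OO_X(K_\F+C)|_C$. If this line bundle has degree zero, then $v(h)=dh(v)$ vanishes nowhere on $C$.
\end{proof}

\begin{dfn}
A reduced connected curve $R=\sum R_i\subset X$ is \textbf{of type I} if $R\cdot R_i=0$ for every $i$ and $R$ is one of the following: a smooth elliptic curve, a rational curve with one node, or a nodal cycle of smooth rational curves.
\end{dfn}

These are the curves $\mathrm{I}_n$, $n\geq0$, of Kodaira's list. They satisfy $\omega_R\cong\OO_R$. The next lemma holds for any foliation, whatever its singularities along $R$.

\begin{lemma}\label{typeI}
Let $R$ be a curve of type I with $K_\F\cdot R=0$, and let $R'$ be the sum of its non-invariant components. Then $\OO_X(K_\F+R')|_R$ is trivial.
\end{lemma}

\begin{proof}
We first show that the rank two bundle $E=\Omega^1_X(\log R)|_R$ is an extension of $\OO_R$ by $\OO_R$. If $R$ is smooth, this is the residue sequence. Suppose that $R$ is singular. Since $\det E\cong\omega_R\cong\OO_R$, it is enough to find a nowhere vanishing section of $E$.

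Let $\rho\colon\PP^1\to X$ be the normalization of a component of $R$. In the local basis $dx/x$, $dy/y$ at a node, and similarly at a smooth point, we see two facts: the natural map $\rho^*\Omega^1_X\to\rho^*E$ factors through $\Omega^1_{\PP^1}$, and it vanishes at the points above the nodes. The line bundle $\rho^*\OO_X(-R)$ has degree zero, so it has a nowhere vanishing section $s$. Locally $s=u\cdot\rho^*h$, where $h$ is an equation of $R$ and $u$ is a unit on an open subset of $\PP^1$. The expression
$$\rho^*\Big(\frac{dh}{h}\Big)+\frac{du}{u}$$
does not depend on $h$, so it defines a section of $\rho^*E$. It vanishes nowhere. At a point above a node $xy=0$ its value is $dx/x+dy/y$, on either branch. The sections obtained on the different components therefore glue to the required section of $E$.

Now put $M=\OO_X(K_\F+R')|_R$. Dualizing and twisting gives an exact sequence
$$0\longrightarrow M\longrightarrow T_X(-\log R)|_R\otimes M\longrightarrow M\longrightarrow0 .$$
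If $g$ is a local equation of $R'$, the vector field $gv$ preserves the ideal of $R$. These vector fields define a section $w$ of the middle term.

The section $w$ is nonzero at the generic point of each component $R_i$. If $R_i$ is invariant, this holds because $v$ has isolated zeros. If $R_i$ is not invariant and has local equation $y$, it holds because $gv(y)/y$ does not vanish identically on $R_i$. By the exact sequence, $M|_{R_i}$ has a nonzero section for each $i$, so it has non-negative degree. These degrees add up to $(K_\F+R')\cdot R=0$, so all of them are zero.

Finally, either the image of $w$ in the quotient $M$ is nonzero, or $w$ is a nonzero section of the subbundle $M$. On a connected reduced curve, a nonzero section of a line bundle of degree zero on every component vanishes nowhere.
\end{proof}

\subsection{Applications: non-vanishing and the cone theorem}

\begin{prop}\label{nonvanishing}
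If $\F$ is not $p$-closed and $X$ is not rational, then $\kappa(K_\F)\geq0$.
\end{prop}

\begin{proof}
If $\kappa(X)\geq0$, this follows from (\ref{main}). Otherwise $X$ is birationally ruled, and there is a fibration $f\colon X\to C$ with general fiber $\PP^1$ over a curve of positive genus. By Lemma \ref{pdiv} the general fiber is not invariant. Hence $df(v)$ is a nonzero section of $\OO_X(K_\F-f^*K_C)$. Since $K_C$ is linearly equivalent to an effective divisor, so is $K_\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Put $\Theta=\Delta_\F+(p+1)B$. This divisor is effective, and $(p+1)D\sim_\Q K_X+\Theta$. Let $\ell$ be an extremal ray of $\NE(X)$ with $D\cdot\ell<0$. We claim that $\ell$ is spanned by an irreducible curve $C$ with $C^2<0$.

If $\Theta\cdot\ell<0$, then some component $C$ of $\Theta$ is negative on $\ell$. Any class in $\NE(X)$ is the sum of a non-negative multiple of $[C]$ and a class in $\NE(X)$ that meets $C$ non-negatively. Since $\ell$ is extremal, $C$ spans $\ell$, and $C^2<0$.

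Otherwise $K_X\cdot\ell<0$. By Mori's theorem \cite[Theorem 1.28]{KM}, either $\ell$ is spanned by a $(-1)$-curve, or it is spanned by the fibers of a ruling, or $X=\PP^2$. A general fiber $G$ of a ruling is not invariant, so $D\cdot G\geq K_\F\cdot G\geq0$ by Lemma \ref{tang}. On $\PP^2$, a foliation with $\deg K_\F<0$ is a pencil of lines, which is $p$-closed. So only the first case occurs, and the claim is proved.

If $C$ were not invariant, then, since $C^2<0$ and the coefficients of $B$ are at most one, we would have $D\cdot C\geq K_\F\cdot C+C^2\geq0$. Thus $C$ is invariant. By Lemma \ref{pdiv} there are finitely many such rays. The theorem follows, because every class in $\NE(X)$ is a sum of classes lying on extremal rays.
\end{proof}

\section{Foliations of numerical dimension one}\label{dimone}

Throughout this section $\F$ is not $p$-closed, $B$ is a boundary for $\F$, and $K_\F+B=P+Z$ is a Zariski decomposition with $P\not\equiv0$ and $P^2=0$. The main step towards Theorem \ref{abundance} is the following.

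\begin{thmA}
There is a fibration on $X$ whose fibers are numerically proportional to $P$.
\end{thmA}

We will recognize such a fibration by means of a standard lemma.

\begin{lemma}\label{moving}
Suppose that there is a $\Q$-divisor $M$ with $P\cdot M=0$ and $\kappa(M)\geq1$. Then Theorem A holds.
\end{lemma}

\begin{proof}
Let $M'\neq0$ be the moving part of a suitable multiple of $M$. It is nef, and $P\cdot M'=0$ because $P$ is nef. By the Hodge index theorem, $M'^2=0$ and $M'$ is numerically proportional to $P$. So $|M'|$ has no base points, and the Stein factorization of the morphism it defines is the required fibration.
\end{proof}

We have $P\cdot(K_\F+B)=P^2+P\cdot Z=0$. Intersecting (\ref{main}) with $P$ therefore gives
\begin{equation}\label{sign}
K_X\cdot P=-\big(\Delta_\F+(p+1)B\big)\cdot P\leq0 .
\end{equation}
We split the proof of Theorem A according to whether this inequality is strict.

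\subsection{Case A}

\begin{prop}
Theorem A holds if $K_X\cdot P<0$.
\end{prop}

\begin{proof}
For $m$ large and divisible we have $h^2(mP)=h^0(K_X-mP)=0$. By Riemann--Roch,
$$h^0(mP)\geq\chi(\OO_X)-\tfrac m2\,K_X\cdot P ,$$
which is unbounded. Apply Lemma \ref{moving} with $M=P$.
\end{proof}

\subsection{Case B}

Assume now that $K_X\cdot P=0$. By (\ref{sign}) we have $B\cdot P=0$, and therefore $K_\F\cdot P=0$.

\begin{prop}\label{model}
There is a birational morphism $\mu\colon X\to X_0$ onto a smooth surface such that $P=\mu^*P_0$, where $P_0=\mu_*P$, and $K_{X_0}\equiv aP_0$ for some $a\in\Q$.
\end{prop}

\begin{proof}
Contract successively $(-1)$-curves on which $P$ has degree zero, until none is left. This gives $\mu$. The divisor $P_0$ is nef, $P_0^2=K_{X_0}\cdot P_0=0$, and $P_0$ is positive on every $(-1)$-curve.

Choose $r>0$ such that $rP_0$ is integral. We claim that $K_{X_0}+3rP_0$ is nef. If not, it is negative on an extremal ray, which is then $K_{X_0}$-negative. By Mori's theorem this ray is spanned by a curve $C$ with $-3\leq K_{X_0}\cdot C<0$, which is either a $(-1)$-curve or satisfies $C^2\geq0$. In the first case $P_0\cdot C>0$. The same holds in the second: otherwise $C$ would be proportional to $P_0$ by the Hodge index theorem, and we would have $K_{X_0}\cdot C=0$. So $(K_{X_0}+3rP_0)\cdot C\geq-3+3=0$, a contradiction.

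The nef divisor $K_{X_0}+3rP_0$ is orthogonal to $P_0$. By the Hodge index theorem it is proportional to $P_0$.
\end{proof}

It suffices to find the fibration on $X_0$. The induced foliation on $X_0$ is not $p$-closed, its canonical divisor is $\mu_*K_\F$, and $\mu_*B$ is a boundary for it. For the rest of this subsection we replace $X,\F,B,P,Z$ by their images on $X_0$. We retain the following facts:
\begin{equation}\label{setup}
K_\F+B=P+Z,\qquad Z\geq0,\qquad K_\F\cdot P=B\cdot P=Z\cdot P=0,\qquad K_X\equiv aP .
\end{equation}

\begin{prop}
Theorem A holds if $a\geq0$.
\end{prop}

\begin{proof}
Here $K_X$ is nef, so the surface is not rational. Proposition \ref{nonvanishing}, applied before the contractions, shows that $\kappa(P)\geq0$. Choose an effective $\Q$-divisor $G\sim_\Q P$ and a rational $\varepsilon>0$ such that $\varepsilon G$ has coefficients at most one. Then $K_X+\varepsilon G\equiv(a+\varepsilon)P$ is nef.

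The log abundance theorem for surfaces \cite{Tan} says that, on a smooth projective surface over $k$, a nef divisor $K_X+\Theta$ is semiample whenever $\Theta$ has coefficients in $[0,1]$. So $K_X+\varepsilon G$ is semiample. It is not numerically trivial, and Lemma \ref{moving} applies to it.
\end{proof}

Suppose now that $a<0$. Then $-K_X$ is nef and not numerically trivial, and $K_X^2=0$. Thus $X$ is birationally ruled over a curve of some genus $q$, and $0=K_X^2\leq8(1-q)$. Either $X$ is a $\PP^1$-bundle over an elliptic curve, or $X$ is rational. In both situations $-K_X$ can fail to be abundant, and it is the foliation that prevents this.

\begin{prop}
Theorem A holds if $a<0$ and $X$ is a $\PP^1$-bundle over an elliptic curve $C$.
\end{prop}

\begin{proof}
The Picard number of $X$ is two. The only isotropic nef rays are those of the ruling and of $P$. Since $-K_X$ is nef, the classification of bundles on $C$ (see \cite{Ati} and \cite[V.2]{Har}) leaves three possibilities for $X$:
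\begin{enumerate}[(a)]
\item the symmetric square of $C$;
\item $\PP(V)$, where $V$ is the non-split extension of $\OO_C$ by $\OO_C$;
\item $\PP(\OO_C\oplus L)$, where $\deg L=0$.
\end{enumerate}
In case (a), the map $\{x,y\}\mapsto\pm(x-y)\in C/\{\pm1\}$ gives a fibration different from the ruling. Its fibers are proportional to $P$.

In case (b), multiplication by $p$ on $C$ acts as zero on $H^1(C,\OO_C)$, so it trivializes $V$. In case (c) with $L$ torsion, an isogeny trivializes $L$. In both situations there is a finite map $C\times\PP^1\to X$ that pulls $-K_X=-K_{X/C}$ back to $\OO_{\PP^1}(2)$. Hence $\kappa(-K_X)=1$, and Lemma \ref{moving} applies.

It remains to exclude case (c) with $L$ of infinite order. Let $\sigma_0,\sigma_\infty$ be the two disjoint sections. They are curves of type I, proportional to $P$, with normal bundles $L^{\pm1}$. We make the following observation.
\begin{quote}
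$(\ast)$ No line bundle $M\equiv m\sigma_0$ with $m\neq0$ is trivial on both $\sigma_0$ and $\sigma_\infty$.
\end{quote}
Indeed, $M$ is the tensor product of $\OO_X(m\sigma_0)$ and the pull-back of a line bundle on $C$. Triviality on $\sigma_\infty$ makes the second factor trivial. Triviality on $\sigma_0$ then makes $L^m$ trivial.

An irreducible curve orthogonal to $P$ and different from $\sigma_0$ and $\sigma_\infty$ would be disjoint from both, contrary to $(\ast)$. So $B$ is supported on $\sigma_0\cup\sigma_\infty$. Let $R'$ be the sum of those of the two sections that are not invariant. Then $B\leq R'$, and by (\ref{setup})
$$K_\F+R'=P+Z+(R'-B)\equiv m\sigma_0\qquad\text{with }m>0 .$$
Lemma \ref{typeI}, applied to $\sigma_0$ and to $\sigma_\infty$, shows that $\OO_X(K_\F+R')$ is trivial on both. This contradicts $(\ast)$.
\end{proof}

\begin{prop}
Theorem A holds if $a<0$ and $X$ is rational.
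\end{prop}

\begin{proof}
By Riemann--Roch, $h^0(-K_X)\geq1+K_X^2=1$. Choose $\Gamma\in|-K_X|$. Since $H^1(X,K_X)=0$, the curve $\Gamma$ is connected. Since $\Gamma$ is nef and $\Gamma^2=0$, each component $\Gamma_i$ satisfies $\Gamma\cdot\Gamma_i=K_X\cdot\Gamma_i=0$. A connected effective divisor with these properties is a multiple of a curve in Kodaira's list. Moreover, the intersection form on its components is negative semidefinite, with kernel spanned by $\Gamma$ (see \cite{Mum} and \cite[Section 3.1]{CD}). Put $R=\Gamma_{\mathrm{red}}$ and $N=\OO_X(\Gamma)|_\Gamma$.

\medskip
\noindent\textbf{Step 1: $N$ is torsion.} The kernel of $\Pic(\Gamma)\to\Pic(R)$ is killed by a power of $p$. So it is enough to show that $N|_R$ is torsion. This bundle has degree zero on every component. If $R$ is not of type I, then $\Pic^0(R)$ is trivial or is the additive group. In either case it is killed by $p$.

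Suppose that $R$ is of type I. Then $\Gamma$ is a multiple of $R$, and $P\equiv cR$ with $c>0$. An irreducible curve orthogonal to $P$ is either a component of $R$ or disjoint from $R$. By (\ref{setup}) this applies to the components of $B$ and $Z$. Let $R'$ be the sum of the non-invariant components of $R$. Then
$$K_\F+R'=P+Z+R'-B\equiv cR+G+G',$$
where $G$ is supported on $R$ and $G'$ is disjoint from $R$. The divisor $G$ is effective, because $B$ is a boundary for $\F$.

By Lemma \ref{typeI}, $\OO_X(K_\F+R')|_R$ is trivial. In particular $G$ is orthogonal to every component of $R$, so $G=bR$ with $b\geq0$. On a rational surface numerical and $\Q$-linear equivalence agree. Therefore $K_\F+R'\sim_\Q(b+c)R+G'$ with $b+c>0$. Restricting to $R$, we find that $\OO_X(R)|_R$ is torsion, and so is $N|_R$.

\medskip
\noindent\textbf{Step 2: a multiple of $\Gamma$ moves.} By Step 1 there is a least $m\geq1$ with $H^0(\Gamma,N^m)\neq0$. We have $\chi(N^j)=0$ for every $j$, so $H^1(\Gamma,N^j)=0$ for $0<j<m$. Consider the exact sequences
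$$0\longrightarrow\OO_X((j-1)\Gamma)\longrightarrow\OO_X(j\Gamma)\longrightarrow N^j\longrightarrow0 .$$
Starting from $H^1(X,\OO_X)=0$, they give $H^1(X,(m-1)\Gamma)=0$. The sequence with $j=m$ then gives $h^0(m\Gamma)\geq2$. Apply Lemma \ref{moving} with $M=\Gamma$.
\end{proof}

Cases A and B together prove Theorem A.

\section{Abundance for foliations on surfaces}\label{surfaces}

\begin{proof}[Proof of Theorem \ref{abundance}]
Item (i) follows from Proposition \ref{nonvanishing}. Assume that $D=P+Z$ is pseudo-effective.

Suppose that $P\equiv0$. If $X$ is rational, then $P\sim_\Q0$. If $X$ is not rational, then $\kappa(P)\geq0$ by Proposition \ref{nonvanishing}, and again $P\sim_\Q0$. This proves (ii).

Suppose that $\nu(D)=1$. Let $f\colon X\to C$ be the fibration given by Theorem A, and let $G$ be a general fiber. It is integral, and it is not invariant by Lemma \ref{pdiv}. Since $G$ is proportional to $P$, we have
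$$Z\cdot G=0\qquad\text{and}\qquad K_\F\cdot G+B\cdot G=0 .$$
Both terms of the last sum are non-negative, the first by Lemma \ref{tang}. So both vanish. Hence $B$ and $Z$ are contained in fibers. By Lemma \ref{tang} again, $G$ is smooth and everywhere transverse to $\F$. Its genus is $0$ or $1$, because $K_X\cdot G\leq0$ by (\ref{sign}).

The section $df(v)$ of $\OO_X(K_\F-f^*K_C)$ does not vanish on $G$. So $K_\F$ is linearly equivalent to a divisor contained in fibers, and $P=K_\F+B-Z$ is $\Q$-linearly equivalent to such a $\Q$-divisor. As $P^2=0$, Zariski's lemma on the intersection form of a fiber shows that $P\sim_\Q f^*A$ for a $\Q$-divisor $A$ on $C$. We have $\deg A>0$, because $P$ is nef and $P\not\equiv0$. This proves (iii).

Items (ii) and (iii) give $\kappa(D)=\nu(D)$ when $\nu(D)$ is $0$ or $1$. In the remaining cases the equality is automatic.
\end{proof}

Let $\G$ be a foliation on a normal surface $Y$, and let $B_Y$ be a boundary for $\G$ such that $K_\G+B_Y$ is $\Q$-Cartier. For a resolution $\mu\colon X\to Y$ with induced foliation $\F$, write
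$$K_\F+\mu_*^{-1}B_Y=\mu^*(K_\G+B_Y)+\sum a_iE_i ,$$
where the $E_i$ are the exceptional curves. Put $\epsilon_i=0$ if $E_i$ is invariant, and $\epsilon_i=1$ otherwise. The pair $(\G,B_Y)$ is \textbf{log canonical} if $a_i\geq-\epsilon_i$ for all $i$ and all $\mu$. It is \textbf{canonical} if $a_i\geq0$ for all $i$ and all $\mu$.

\begin{cor}\label{lc}
Let $(\G,B_Y)$ be a log canonical pair on a normal projective surface $Y$, with $\G$ not $p$-closed. If $K_\G+B_Y$ is nef and not big, then it is semiample. If $k=\overline{\mathbb{F}}_p$, then $K_\G+B_Y$ is semiample as soon as it is nef.
\end{cor}

\begin{proof}
On a resolution put $B=\mu_*^{-1}B_Y+\sum\epsilon_iE_i$. This is a boundary for $\F$. The divisor $K_\F+B-\mu^*(K_\G+B_Y)$ is effective and exceptional, so $\mu^*(K_\G+B_Y)$ is the positive part of $K_\F+B$. Theorem \ref{abundance} gives the first statement. The second follows because a nef and big divisor on a projective surface over $\overline{\mathbb{F}}_p$ is semiample \cite{Art,Kee}.
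\end{proof}

\begin{rem}
In the same way, in the setting of Theorem \ref{abundance} the ring $\bigoplus_{m\geq0}H^0(X,\lfloor mD\rfloor)$ is finitely generated whenever $D$ is not big, and always when $k=\overline{\mathbb{F}}_p$.
\end{rem}

The following examples show that the statement of Theorem \ref{abundance} cannot be brought closer to the complex one, and that the condition on $B$ is needed.

\begin{ex}
Case (i) occurs for foliations that are not rulings. On the Hirzebruch surface with charts $(x,y)$ and $(t,u)=(1/x,\,y/x^p)$, consider
$$v=\partial_x+x^{p-1}\partial_y=t\,(-t\,\partial_t+\partial_u).$$
This is a global vector field, and its divisor of zeros is the fiber $F=\{t=0\}$. So $K_\F\sim-F$ is not pseudo-effective. The foliation is not $p$-closed, since $v^p=-\partial_y$.
\end{ex}

\begin{ex}
In case (iii) the elliptic fibration need not be isotrivial, as it is over $\mathbb{C}$. Let $K$ be the function field of a curve $C$ of genus at least two, and let $t\in K\setminus K^p$. Let $E$ be an elliptic curve over $K^p$ with $j(E)\notin k$, and let $f\colon X\to C$ be a smooth model of $E\otimes_{K^p}K$. A nonzero invariant vector field $\xi$ on $E$ satisfies $\xi^p=A\xi$ with $A\neq0$, because $E$ is ordinary. The derivation $d/dt$ extends to $k(X)$ by acting as zero on the function field of $E$, and the extension commutes with $\xi$.

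Then $v=d/dt+\xi$ satisfies $v^p=A\xi$, so its foliation $\F$ is not $p$-closed. It is transverse to the general fiber of $f$, so $K_\F$ is not big. Since $K_\F-f^*K_C$ has a nonzero section, $\nu(K_\F)=1$.
\end{ex}

\begin{ex}
Invariant components cannot be allowed in $B$. Suppose that $k\neq\overline{\mathbb{F}}_p$, and let $L$ be a line bundle of degree zero and infinite order on an elliptic curve $C$. The surface $X=\PP(\OO_C\oplus L)$ is an equivariant compactification of an extension of $C$ by $\mathbb{G}_m$. The $p$-th power map on the Lie algebra of this group is $p$-linear and nonzero. So a general element $v$ of the Lie algebra satisfies $v\wedge v^p\neq0$. It also has no zeros on $X$, so $K_\F=0$. The section $\sigma_0$ is invariant, and $K_\F+\sigma_0$ has $\nu=1$ and $\kappa=0$.
\end{ex}

\begin{rem}
Three points are not settled here. We do not give explicit birational normal forms in cases (i) and (ii). We do not claim that the curves in Theorem \ref{cone} are rational. We do not claim finite generation for big $D$ when $k\neq\overline{\mathbb{F}}_p$.
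\end{rem}

\section{The canonical divisor of \texorpdfstring{$p$}{p}-closed foliations}\label{pclosed}

The construction below is a variant of the $p$-cyclic covers used in \cite{Eke,Ber}. Those covers produce foliations whose canonical divisor is anti-ample. Working in a projective bundle of higher rank allows us to prescribe it freely. Covers carrying smooth foliations in characteristic $p$ also appear in \cite{BB}.

\begin{proof}[Proof of Theorem \ref{closed}]
Let $V=\OO_S^{\oplus3}\oplus\OO_S(L)^{\oplus3}$, and let $\pi\colon W\to S$ be the bundle of lines in $V$. It has dimension $7$. Consider the map $V\to V(L)$ that kills the first summand and sends the second identically onto the first summand of $V(L)$. It induces a section $\xi$ of $T_{W/S}\otimes\pi^*\OO_S(L)$. In local homogeneous coordinates on the fibers,
$$\xi=y_1\frac{\partial}{\partial x_1}+y_2\frac{\partial}{\partial x_2}+y_3\frac{\partial}{\partial x_3}.$$
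Thus $\xi^p=0$, and $\xi$ vanishes exactly on $\Sigma=\{y_1=y_2=y_3=0\}$, which has dimension $4$.

Let $q\colon W\to W'$ be the quotient by $\xi$, so that $\OO_{W'}$ is the sheaf of functions killed by $\xi$. The map $q$ is finite, and $W'$ is projective. At a point $w\notin\Sigma$ there are formal coordinates $z,u_1,\dots,u_6$ in which the foliation of $\xi$ is generated by $\partial_z$, and the completed local ring of $W'$ is $k[[z^p,u_1,\dots,u_6]]$ (see \cite{Eke}). So the differentials at $w$ of functions on $W'$ span a space of dimension $6$.

Let $H$ be very ample on $W'$. Choose five general sections $s_1,\dots,s_5$ of $H$, and let $Y\subset W$ be the scheme of common zeros of the $q^*s_i$. It has pure dimension two and is disjoint from $\Sigma$. It is connected, because $q^*H$ is ample. For the same reason it meets every fiber $\PP^5$ of $\pi$, so it maps onto $S$.

Fix $w\notin\Sigma$. Requiring that the $q^*s_i$ vanish at $w$ imposes $5$ conditions on $(s_1,\dots,s_5)$. Requiring in addition that their differentials at $w$ be dependent imposes $2$ more, the codimension of the $5\times6$ matrices of non-maximal rank. Since $5+2=\dim W$, the general $Y$ has only finitely many singular points. Being a connected local complete intersection, it is therefore normal and irreducible.

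The local equations of $Y$ are killed by $\xi$, so $\xi$ restricts to $Y$. Near each point of $Y$ there is a function $z$ such that $\xi(z)$ is a unit. Hence $\xi$ generates a $p$-closed foliation $\G$ on $Y$ with $K_\G\sim\pi^*L$.

Let $\mu\colon X\to Y$ be any resolution, with induced foliation $\F$. Since $\xi(z)$ is a unit, the rational vector field $\xi$ on $X$ does not vanish along any exceptional curve. Thus $K_\F=\mu^*K_\G+E$ with $E$ effective and exceptional. This shows that $\G$ is canonical. It also shows that $\kappa(K_\F)=\kappa(L)$ and $\nu(K_\F)=\nu(L)$.

Finally, for every $p$, Totaro \cite{Tot} constructed a smooth projective surface over $\overline{\mathbb{F}}_p$ containing an irreducible curve $L$ with $L^2=0$, no multiple of which moves. After base change to $k$ we have $\nu(L)=1$ and $\kappa(L)=0$.
\end{proof}

\section{Foliations by curves on threefolds}\label{threefolds}

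Let $X$ now be a smooth projective threefold, and let $\F$ be a foliation of rank one with local generator $v$. The analogue of being not $p$-closed is that $v$, $v^p$ and $v^{p^2}$ are linearly independent over $k(X)$. Such foliations are called \textbf{$p$-dense} in \cite{MP}. For a nef divisor $L$, the numerical dimension $\nu(L)$ is the largest $j$ with $L^j\not\equiv0$.

We use two results on a projective klt threefold pair $(X,\Theta)$ over $k$ with $K_X+\Theta$ pseudo-effective. If $p>5$, it has a log minimal model \cite{Bir}. If $p>42$, the log canonical divisor of that model is semiample, by the recent preprint \cite{BWX}. None of the previous sections depends on these results.

\begin{prop}
Suppose that $p>42$ and $\kappa(X)\geq0$. If $\F$ is $p$-dense and $K_\F$ is nef, then $\kappa(K_\F)=\nu(K_\F)$.
\end{prop}

\begin{proof}
For a function $g$ we have $(gv)^p=g^pv^p+g_1v$ for some function $g_1$. All iterated brackets of these two summands are multiples of $v$. By Jacobson's formula, $(gv)^{p^2}-g^{p^2}v^{p^2}$ then lies in the span of $v$ and $v^p$. Consequently, as in \cite{Per}, the zeros of $v\wedge v^p\wedge v^{p^2}$ form an effective divisor $\Delta$ with
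$$L:=(1+p+p^2)K_\F\sim K_X+\Delta .$$

Choose a rational $\varepsilon\in(0,1)$ such that $(X,\varepsilon\Delta)$ is klt, and put $D=K_X+\varepsilon\Delta$. Both $L-D\sim_\Q(1-\varepsilon)\Delta$ and $D-\varepsilon L\sim_\Q(1-\varepsilon)K_X$ are $\Q$-linearly equivalent to effective divisors. Hence $\kappa(D)=\kappa(L)$.

Let $Y$ be a log minimal model of $(X,\varepsilon\Delta)$, and let $\alpha\colon W\to X$ and $\beta\colon W\to Y$ be a common resolution. Then $\alpha^*D=A+E$, where $A$ is semiample and pulled back from $Y$, and $E$ is effective and $\beta$-exceptional. Write $\alpha^*D\sim_\Q\varepsilon\alpha^*L+G$ with $G\geq0$.

The divisor $E-G\sim_\Q\varepsilon\alpha^*L-A$ is $\beta$-nef, and $\beta_*(G-E)\geq0$. By the negativity lemma \cite[Lemma 3.39]{KM}, $G-E\geq0$. So $A$ and $\varepsilon\alpha^*L$ are nef, and their difference is $\Q$-linearly equivalent to an effective divisor. It follows that
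$$\nu(L)\leq\nu(A)=\kappa(A)=\kappa(D)=\kappa(L).$$
The opposite inequality always holds.
\end{proof}

We leave open the case of threefolds of negative Kodaira dimension.

\begin{thebibliography}{99}

\bibitem{AG} F. Andreatta and E. Z. Goren, \emph{Foliations on abelian surfaces in positive characteristic}, arXiv:2610.32975.

\bibitem{Art} M. Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. 84 (1962), 485--496.

\bibitem{Ati} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) 7 (1957), 414--452.

\bibitem{Bad} L. B\u{a}descu, \emph{Algebraic surfaces}, Universitext, Springer, 2001.

\bibitem{Ber} F. Bernasconi, \emph{Counterexamples to the MMP for 1-foliations in positive characteristic}, Ann. Univ. Ferrara 70 (2024), 631--641.

\bibitem{BWX} F. Bernasconi, J. Witaszek and Z. Xu, \emph{Abundance for threefolds in characteristic $p>42$}, arXiv:2610.10439.

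\bibitem{Bir} C. Birkar, \emph{Existence of flips and minimal models for 3-folds in char $p$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 49 (2016), 169--212.

\bibitem{Bru03} M. Brunella, \emph{Subharmonic variation of the leafwise Poincar\'e metric}, Invent. Math. 152 (2003), 119--148.

\bibitem{Bru} M. Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem{BB} F. Buonerba and F. Bogomolov, \emph{Dominant classes of projective varieties}, arXiv:1701.08838.

\bibitem{CD} F. Cossec and I. Dolgachev, \emph{Enriques surfaces I}, Progress in Mathematics 76, Birkh\"auser, 1989.

\bibitem{Eke} T. Ekedahl, \emph{Foliations and inseparable morphisms}, in Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 2, Amer. Math. Soc., 1987, 139--149.

\bibitem{FMST} T. Fassarella, W. Mendson, J. P. dos Santos and F. Touzet, \emph{Foliations with small singular set in arbitrary characteristic}, arXiv:2607.18571.

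\bibitem{Har} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Kee} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. (2) 149 (1999), 253--286.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem{McQ} M. McQuillan, \emph{Canonical models of foliations}, Pure Appl. Math. Q. 4 (2008), 877--1012.

\bibitem{Men} W. Mendson, \emph{Foliations on smooth algebraic surfaces over positive characteristic}, arXiv:2206.07076.

\bibitem{MP} W. Mendson and J. V. Pereira, \emph{Codimension one foliations in positive characteristic}, arXiv:2207.08957.

\bibitem{Miy} Y. Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, in Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 1, Amer. Math. Soc., 1987, 245--268.

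\bibitem{Mum} D. Mumford, \emph{Enriques' classification of surfaces in char $p$: I}, in Global Analysis (Papers in honor of K. Kodaira), Univ. Tokyo Press, 1969, 325--339.

\bibitem{Per} J. V. Pereira, \emph{Invariant hypersurfaces for positive characteristic vector fields}, J. Pure Appl. Algebra 171 (2002), 295--301.

\bibitem{Tan} H. Tanaka, \emph{Minimal models and abundance for positive characteristic log surfaces}, Nagoya Math. J. 216 (2014), 1--70.

\bibitem{Tot} B. Totaro, \emph{Moving codimension-one subvarieties over finite fields}, Amer. J. Math. 131 (2009), 1815--1833.

\end{thebibliography}

\end{document}
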